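# Detecting a cold background of scalar waves with the LIGO mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discuss the response of LIGO to a stochastic background of massive scalar waves when the arm mirrors are treated as elastic bodies. The field drives their breathing modes. Since the four mirrors resonate at slightly different frequencies, the signal survives in the differential output, with no suppression at small momenta. For a free silica cylinder of the LIGO dimensions we prove that the lowest such mode lies between 10.27 and 10.56 kHz, and carries more than 30% of the coupling allowed by a sum rule. With the published quality factor of this mode, and its thermal noise as the limit, one interferometer reaches a coupling of $2.4\times10^{-3}$ to Galactic scalar dark matter in $10^7$ s. In a narrow mass window near $4.3\times10^{-11}$ eV, this improves on the best previously known response of LIGO by a factor of about sixty. It is also more than an order of magnitude below the equivalence-principle bound on the electron-mass coupling.

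## I. Introduction

The interferometers built to observe gravitational waves are now also used to search for light scalar fields. Such fields occur in unified theories, and a relic population of them could make up the dark matter. It is therefore worth knowing which part of an interferometer responds most strongly to a scalar wave.

Gasperini and Ungarelli [1] computed the signal-to-noise ratio (SNR) of the two LIGO detectors for a background of massive scalar waves, treating the mirrors as point masses. They found that the differential mode responds to a wave of momentum $p$ and energy $E$ with an amplitude suppressed by $(p/E)^2$. A detectable signal then required a mass in the audio band and a spectrum peaked at momenta comparable to the mass. Cold dark matter fails the second condition. The suppression can be avoided with resonant spheres [2] or with the noisier common mode [3].

Two further contributions to the differential mode have since been identified. The finite travel time of light gives a term linear in $p/E$ [4]. The oscillating size of the beam splitter, and small differences in mirror thickness, give a term independent of $p$ [5]. The latter underlies the searches with GEO600 [6] and LIGO [7,8]. The recent LIGO search [8] extends to 5 kHz, where its scalar limits remain weaker than tests of the equivalence principle.

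It is also known that a scalar field excites the acoustic modes of a solid, with a sensitivity limited by thermal noise [9,10]. This has been exploited with a resonant bar [11] and with laboratory cavities [12,13]; Ref. [13] uses the difference between two resonators. The closest work to ours is that of Grote and Stadnik [5], who proposed a resonant search with the beam splitter of a small Michelson interferometer. They treated the LIGO mirrors in the adiabatic limit, where the two arms cancel unless the mirrors are made unequal.

The cancellation fails, however, near a mirror resonance, because the lines are far narrower than the accidental differences between their frequencies. Moreover, the LIGO mirrors have an axisymmetric mode at 10.4 kHz, known as a source of parametric instability, which the installed acoustic dampers were designed to leave almost untouched. Its predicted quality factor with the dampers is $(3\text{–}4)\times10^7$ [14]. The aim of this paper is to show that such a mode is strongly coupled to a scalar field, so that each interferometer already contains four resonant scalar antennas. To our knowledge this channel has not been considered before.

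In Section II we give the SNR for a scalar background. In Section III we derive the antenna pattern and the overlap function for elastic mirrors. In Section IV we bound the frequency and the coupling of the breathing mode, and apply the result to Galactic dark matter. Section V contains our conclusions.

## II. Signal-to-noise ratio

We set $c=1$ and use a dimensionless field $\phi$ with kinetic term $(\partial\phi)^2/8\pi G$. Bodies whose masses vary as $1+q\phi$ then exchange a Yukawa force of strength $q^2$ relative to gravity. As in [1], momenta and energies are measured as frequencies,
$$
f=E=\sqrt{p^2+f_m^2},\qquad \omega=2\pi f,
$$
where $f_m$ is the Compton frequency.

Let the background be stationary and Gaussian, with energy density $d\rho=\rho_c\,\Omega(p)\,d\ln p$, where $\rho_c=3H_0^2/8\pi G$. Its one-sided spectrum is
$$
S_\phi(f)\,df=\frac{4\pi G}{\omega^2}\,d\rho=\frac{3H_0^2}{8\pi^2}\,\frac{\Omega(p)}{pE^2}\,dp . \tag{2.1}
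$$

The equilibrium size of a solid follows the Bohr radius. It therefore varies by the fraction [9,5]
$$
\epsilon=-q_s\phi,\qquad q_s=d_e+d_{m_e}, \tag{2.2}
$$
where $d_e$ and $d_{m_e}$ are the couplings to the fine-structure constant and to the electron mass [15]. For a universally coupled scalar, $q_s=q$.

We will find that the differential arm length of detector $i={\rm H},{\rm L}$ takes the form $\ell_i(f)\,\epsilon+n_i$. Here $\ell_i$ is a response length, and the noises $n_i$ are independent and Gaussian, with spectra $P_i$. The outputs divided by $\ell_i$ form a vector $y$, with noise and signal spectral matrices
$$
\mathsf N={\rm diag}(N_{\rm H},N_{\rm L}),\quad N_i=\frac{P_i}{|\ell_i|^2},\qquad
\mathsf S=q_s^2S_\phi\begin{pmatrix}1&\Gamma\\ \Gamma^*&1\end{pmatrix}. \tag{2.3}
$$
The function $\Gamma(f)$ is the coherence of the field between the two sites.

We follow the standard weak-signal treatment [16], with an observation time $T$ much longer than the inverse width of the spectral features. Consider the sum of $y^\dagger\mathsf Qy$ over frequency bins, with a Hermitian filter $\mathsf Q(f)$. The signal shifts its mean by $T\int df\,{\rm Tr}(\mathsf{QS})$, and its variance is $T\int df\,{\rm Tr}(\mathsf{QNQN})$. By the Cauchy–Schwarz inequality the best filter is $\mathsf Q=\mathsf N^{-1}\mathsf S\mathsf N^{-1}$, which gives
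$$
{\rm SNR}^2=q_s^4\,T\int_0^\infty df\,S_\phi^2
\left[\frac1{N_{\rm H}^2}+\frac1{N_{\rm L}^2}+\frac{2|\Gamma|^2}{N_{\rm H}N_{\rm L}}\right]. \tag{2.4}
$$
The last term is the cross-correlation considered in [1]. The first two can be used when the signal is a narrow line, whose background is measured in the neighbouring bins.

## III. Antenna patterns and overlap reduction function

We first recall the response of a single free elastic body [9,10]. Let $\varrho$ be its density and $\mathbf x$ the position relative to its centre of mass. Let $\mathbf w_n$ be its vibrational modes, with $\int\varrho\,\mathbf w_n\cdot\mathbf w_{n'}\,dV=\delta_{nn'}$.

The field is uniform over a mirror, so the stress-free displacement is $\epsilon\mathbf x$. For a displacement $\sum_n a_n\mathbf w_n$, the elastic energy is thus
$$
\frac12\sum_n\omega_n^2(a_n-\epsilon s_n)^2,\qquad s_n=\int\varrho\,\mathbf x\cdot\mathbf w_n\,dV . \tag{3.1}
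$$
Including damping and the associated thermal force $F_n$, we obtain
$$
a_n=\chi_n\,(\omega_n^2s_n\epsilon+F_n),\qquad
\chi_n=\frac1{\omega_n^2-\omega^2-i\omega\omega_n/Q_n}. \tag{3.2}
$$
At temperature $\Theta$, the force has the spectrum $4k_B\Theta\,\omega_n/Q_n$.

The vector field $\mathbf x$ is orthogonal to rigid translations and rotations. Completeness of the modes therefore gives the sum rule
$$
\sum_nW_n=1,\qquad W_n=\frac{s_n^2}{I},\qquad I=\int\varrho\,|\mathbf x|^2\,dV . \tag{3.3}
$$
The signal and the thermal force are filtered by the same function $\chi_n$. The thermal noise of a mode, referred to $\epsilon$, is then
$$
N_{\rm th}=\frac{4k_B\Theta}{Q_n\,\omega_n^3\,W_nI}. \tag{3.4}
$$
It depends on the shape of the mode only through the weight $W_n$, and not at all on the readout.

Consider now an arm of length $L$. Let $\xi_E$ and $\xi_I$ be the displacements along the arm of the reflecting faces of the end and input mirrors. A round trip changes by $2\xi_E(t-L)-\xi_I(t)-\xi_I(t-2L)$. Up to a delay, the measured change of length is
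$$
\delta L=\xi_E-\cos(\omega L)\,\xi_I . \tag{3.5}
$$
The cavities multiply this by a transfer function common to both arms, apart from corrections of the order of the input-mirror transmissivity. The motion of the centres of mass, inserted in (3.5), gives the responses found in [1] and [4].

For the elastic part, let $b_n$ be the outward displacement of the reflecting face in mode $n$, averaged over the beam. Summing over the four mirrors $j$, we find
$$
\ell(f)=\sum_{j,n}\eta_j\,b_{jn}s_{jn}\,\omega_{jn}^2\,\chi_{jn},\qquad
P(f)=P_0+\sum_{j,n}\eta_j^2\,b_{jn}^2\,|\chi_{jn}|^2\,\frac{4k_B\Theta\,\omega_{jn}}{Q_{jn}} . \tag{3.6}
$$
Here $P_0$ is the remaining noise. The coefficient $\eta_j$ is $\mp1$ for the end mirrors and $\mp\cos\omega L$ for the input mirrors, with opposite signs in the two arms. We have neglected the phase difference of the field across one instrument, which is at most of order $\omega Lp/E\sim10^{-3}$ in our application.

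The antenna pattern $-q_s\ell/L$ is independent of the direction of the wave, and stays finite as $p\to0$. The overlap therefore does not depend on the orientation of the arms. For sites separated by $\mathbf D$, the coherence $\Gamma$ is the average of $e^{2\pi ip\,\hat{\mathbf n}\cdot\mathbf D}$ over the directions of the waves. For an isotropic background $\Gamma=j_0(2\pi pD)$, and the cross-correlation term in (2.4) becomes
$$
{\rm SNR}_\times=q_s^2\,\frac{3H_0^2}{8\pi^2}
\left[2T\int_0^\infty dp\,\frac{\Omega^2(p)\,j_0^2(2\pi pD)}{p^3E^3\,N_{\rm H}N_{\rm L}}\right]^{1/2}. \tag{3.7}
$$
The corresponding integrand of [1] contains an additional factor $(p/E)^8$, which is about $10^{-24}$ at Galactic velocities.

It remains to see when the arms cancel. Take one mode in each mirror, with frequencies $f_j$ and otherwise equal parameters. Near resonance $\chi_j=1/(4\pi\omega z_j)$, where $z_j=f_j-f-if/2Q$. Equation (3.6) then gives
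$$
N(f)=N_{\rm th}\,\frac{\sum_j\eta_j^2/|z_j|^2+1/\Delta^2}{\big|\sum_j\eta_j/z_j\big|^2},\qquad
\Delta^2=\frac{b^2k_B\Theta}{4\pi^2Q\,\omega P_0}. \tag{3.8}
$$
The frequency $\Delta$ is the detuning at which the thermal line of an end mirror meets the noise $P_0$.

Since $\sum_j\eta_j=0$, the signal cancels if all the $f_j$ coincide. Suppose instead that $f$ is close to the line of one end mirror, $j=1$, with $|z_1|\le\zeta|z_j|$ for the other three and $\zeta<1/3$. Using $|\eta_j|\le1$ and the triangle inequality, we obtain
$$
N(f)\le N_{\rm th}\,\frac{1+3\zeta^2+|z_1|^2/\Delta^2}{(1-3\zeta)^2}. \tag{3.9}
$$
Near an isolated line, the differential output thus reaches the thermal limit of a single mirror.

## IV. Examples

### A. The breathing mode of a LIGO mirror

We model a mirror as a free, homogeneous, isotropic cylinder of radius $a=17$ cm and thickness $ha=20$ cm, so that $h=20/17$. For fused silica we take $\varrho=2200\ {\rm kg/m^3}$, shear modulus $\mu=31.2$ GPa and Poisson ratio $1/6$. The ratio of Lamé constants is then $\beta\equiv\lambda/2\mu=1/4$, and $I=0.710\ {\rm kg\,m^2}$.

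We use $a$ as the unit of length and denote volume averages by $\langle\cdot\rangle$. Writing $\omega^2=2\mu\Lambda/\varrho a^2$, we have $f=4.986\sqrt\Lambda$ kHz.

Only modes with the symmetry of $\mathbf x$ have $s_n\ne0$. These are axisymmetric, with no azimuthal component, and with $u_r$ even and $u_z$ odd in $z$. Their eigenvalues $\Lambda_1\le\Lambda_2\le\dots$ are the stationary values of $K(\mathbf u)/\langle\mathbf u^2\rangle$, where
$$
K(\mathbf u)=\Big\langle(\partial_ru_r)^2+\frac{u_r^2}{r^2}+(\partial_zu_z)^2+\frac12(\partial_zu_r+\partial_ru_z)^2\Big\rangle+\beta\big\langle({\rm div}\,\mathbf u)^2\big\rangle . \tag{4.1}
$$
We shall prove that
$$
4.25<\Lambda_1<4.48,\qquad \Lambda_2\ge5.2,\qquad W_1>0.30 . \tag{4.2}
$$

The proof follows the idea of Weinstein's intermediate problems [17]. Define $\hat K$ by replacing $\langle({\rm div}\,\mathbf u)^2\rangle$ in (4.1) with $\langle{\rm div}\,\mathbf u\rangle^2$. The difference $K-\hat K$ is $\beta$ times the variance of ${\rm div}\,\mathbf u$, so $K\ge\hat K$.

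Decompose the displacement as
$$
\mathbf u=U(r)\,\mathbf e_r+Z(z)\,\mathbf e_z+\mathbf g ,
$$
where $U$ is the average of $u_r$ over $z$, and $Z$ is the average of $u_z$ over the disc. Then $g_r$ has zero mean in $z$, $g_z$ has zero mean over the disc, and $\langle{\rm div}\,\mathbf g\rangle=0$. The shear term in (4.1) involves only $\mathbf g$. Hence the separable part $(U,Z)$ and the remainder $\mathbf g$ are orthogonal, both in the norm and in $\hat K$, and can be treated independently.

**The separable part.** Here
$$
\hat K=\langle U'^2+U^2/r^2+Z'^2\rangle+\beta\theta^2,\qquad
\theta=\langle{\rm div}\,\mathbf u\rangle=2U(1)+\frac2hZ(h/2).
$$
An eigenfunction with eigenvalue $k^2$ has $U\propto J_1(kr)$ and $Z\propto\sin kz$. The natural boundary conditions are $U'(1)=Z'(h/2)=-\beta\theta$. Eliminating the amplitudes gives
$$
\mathcal F(k)\equiv1+\beta\left[\frac{2J_1(k)}{kJ_1'(k)}+\frac{\tan(kh/2)}{kh/2}\right]=0 . \tag{4.3}
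$$

This is the secular equation of a positive rank-one perturbation. Thus $\mathcal F$ is positive below its first pole and increases from $-\infty$ to $+\infty$ between consecutive poles. The first three poles are $\alpha_1=1.8412$, $\pi/h=2.6704$ and $\alpha_2=5.3314$, where $\alpha_n$ are the zeros of $J_1'$. One finds
$$
\mathcal F(2.062)=-0.005,\qquad \mathcal F(2.063)=0.003,\qquad \mathcal F(2.95)=-0.034 .
$$
The lowest separable eigenvalue therefore satisfies $4.25<\hat\Lambda<4.26$, and all the others exceed $2.95^2>8.70$.

At the first root, $k=2.0626$, we have $J_0(k)=0.18793$, $J_1(k)=0.57191$ and $\cos(kh/2)=0.34994$. The eigenfunction is
$$
\hat{\mathbf w}=J_1(kr)\,\mathbf e_r+C\sin(kz)\,\mathbf e_z,\qquad C=\frac{J_1'(k)}{\cos(kh/2)}=-0.2553 . \tag{4.4}
$$
With all Bessel functions evaluated at $k$, the averages we need are
$$
\begin{aligned}
\langle\hat{\mathbf w}^2\rangle&=J_1'^2+\Big(1-\frac1{k^2}\Big)J_1^2+\frac{C^2}2\Big(1-\frac{\sin kh}{kh}\Big)=0.2820,\\
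\langle\mathbf x\cdot\hat{\mathbf w}\rangle&=\frac{2J_2}k+\frac Ck\Big(\frac{\sin(kh/2)}{kh/2}-\cos\frac{kh}2\Big)=0.3032,\\
(K-\hat K)(\hat{\mathbf w})&=\beta k^2\Big[J_0^2+J_1^2-\frac{4J_1^2}{k^2}+C^2\Big(\frac12+\frac{\sin kh}{2kh}-\frac{\sin^2(kh/2)}{(kh/2)^2}\Big)\Big]=0.0611 .
\end{aligned} \tag{4.5}
$$
Since $\langle\mathbf x^2\rangle=1/2+h^2/12=0.6153$, the weight of this mode satisfies $0.529<\hat W<0.532$. Using $\hat{\mathbf w}$ as a trial function for $K$ gives
$$
\Lambda_1\le\hat\Lambda+\frac{0.0611}{0.2820}<\hat\Lambda+0.22 . \tag{4.6}
$$

**The remainder.** We show that $\hat K(\mathbf g)\ge\Lambda_*\langle\mathbf g^2\rangle$ for $\Lambda_*=5.2$. Let $\kappa=3.8317$ be the first zero of $J_1$, and let $\langle\cdot\rangle_r$ denote the average over the disc. Introduce the functions
$$
\psi_0=\frac{J_0(\kappa r)}{|J_0(\kappa)|},\qquad \psi_1=\frac{J_1(\kappa r)}{|J_0(\kappa)|},\qquad \varphi\propto J_1(\alpha_1r),
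$$
all of unit norm on the disc. Define $A(z)=\langle\psi_1g_r\rangle_r$ and $B(z)=\langle\psi_0g_z\rangle_r$. We bound the terms of $\hat K(\mathbf g)-\Lambda_*\langle\mathbf g^2\rangle$ in turn.

*(i) Radial terms.* At fixed $z$, write $g_r=g_1\varphi+g_\perp$, with $g_\perp$ orthogonal to $\varphi$. The radial form has eigenfunctions $J_1(\alpha_nr)$ and eigenvalues $\alpha_n^2$, so
$$
\big\langle(\partial_rg_r)^2+g_r^2/r^2-\Lambda_*g_r^2\big\rangle_r\ge-(\Lambda_*-\alpha_1^2)\,g_1^2+(\alpha_2^2-\Lambda_*)\langle g_\perp^2\rangle_r . \tag{4.7}
$$
Lommel's integral gives the overlap
$$
c^2\equiv\langle\psi_1\varphi\rangle_r^2=\frac{4\kappa^2}{(\kappa^2-\alpha_1^2)^2(1-\alpha_1^{-2})}=0.6533 .
$$
By the definition of $A$, we have $|cg_1|\le|A|+[(1-c^2)\langle g_\perp^2\rangle_r]^{1/2}$. For any $\gamma>0$, the Cauchy–Schwarz inequality then yields
$$
c^2g_1^2\le\Big(\frac1\gamma+\frac{1-c^2}{\alpha_2^2-\Lambda_*}\Big)\Big(\gamma A^2+(\alpha_2^2-\Lambda_*)\langle g_\perp^2\rangle_r\Big).
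$$
For $\gamma=2.9$ the first factor is $0.3598$, which is less than $c^2/(\Lambda_*-\alpha_1^2)=0.3609$. The right-hand side of (4.7) is therefore at least $-\gamma A^2$.

*(ii) Axial terms.* Since $g_z$ is odd in $z$, we have $\langle(\partial_zg_z)^2\rangle\ge(\pi/h)^2\langle g_z^2\rangle$. Hence
$$
\langle(\partial_zg_z)^2-\Lambda_*g_z^2\rangle\ge\sigma\langle B^2\rangle,\qquad \sigma=\pi^2/h^2-\Lambda_*=1.931 .
$$

*(iii) Shear term.* Since $\psi_1(1)=0$, integration by parts gives $\langle\psi_1\partial_rg_z\rangle_r=-\kappa B$. Projecting the shear on $\psi_1$, we obtain
$$
\langle(\partial_zg_r+\partial_rg_z)^2\rangle\ge\langle(A'-\kappa B)^2\rangle .
$$

Now $A$ is even and has zero mean in $z$. The Poincaré inequality, followed by Cauchy–Schwarz applied to $A'=(A'-\kappa B)+\kappa B$, gives
$$
\gamma\langle A^2\rangle\le\gamma\Big(\frac h{2\pi}\Big)^2\langle A'^2\rangle
\le\gamma\Big(\frac h{2\pi}\Big)^2\Big(2+\frac{\kappa^2}\sigma\Big)\Big[\frac12\langle(A'-\kappa B)^2\rangle+\sigma\langle B^2\rangle\Big]. \tag{4.8}
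$$
The coefficient of the square bracket is less than $0.98$. The positive contributions (ii) and (iii) thus outweigh the negative contribution (i), as required.

**The true mode.** The lowest eigenvalue of $\hat K$ is $\hat\Lambda$, and its second is at least $5.2$. The min–max principle and (4.6) give the first two statements in (4.2).

For the third, decompose the normalised lowest eigenfunction of $K$ into a component along $\hat{\mathbf w}$, an orthogonal separable component, and a remainder. Call their norms $t_0,t_1,t_2$, so that $t_0^2+t_1^2+t_2^2=1$. From $K\ge\hat K$ we have
$$
\Lambda_1\ge\hat\Lambda t_0^2+8.70\,t_1^2+5.2\,t_2^2 .
$$
Together with (4.6) and $\hat\Lambda<4.26$, this implies $4.44\,t_1^2+0.94\,t_2^2\le0.22$. It follows that
$$
t_1<0.223,\qquad t_0^2\ge0.765+3.72\,t_1^2 .
$$
The field $\mathbf x$ is itself separable, so it has no overlap with the remainder. Therefore
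$$
\sqrt{W_1}\ge t_0\sqrt{\hat W}-t_1\sqrt{1-\hat W}\ge0.727\sqrt{0.765+3.72\,t_1^2}-0.687\,t_1 . \tag{4.9}
$$
The last expression is convex in $t_1$, with negative slope at $t_1=0.223$. Its minimum on the allowed interval is at that endpoint, where it equals $0.555$. Thus $W_1>0.30$, which completes the proof of (4.2).

In physical units, the mode lies between 10.27 and 10.56 kHz, and the next mode of the same symmetry lies above 11.3 kHz. We identify it with the axisymmetric 10.4 kHz mode of Ref. [14]. The flats and attachments of the real mirrors are not included in our model.

### B. Galactic scalar dark matter

We take $Q=3\times10^7$, the lower end of the finite-element prediction of [14], and $\Theta=295$ K. Equations (3.4) and (4.2) give
$$
\sqrt{N_{\rm th}}<3.1\times10^{-21}\ {\rm Hz}^{-1/2}. \tag{4.10}
$$

A cold background of local density $\rho$ has $\langle\phi^2\rangle=4\pi G\rho/\omega^2$. Define its coherence time by $\tau=\int S_\phi^2\,df/\langle\phi^2\rangle^2$. For a Maxwellian halo with most probable speed $v_0$, seen by an observer moving at speed $v_\odot$, one has [18]
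$$
\tau=\frac{{\rm erf}(\sqrt2\,v_\odot/v_0)}{\sqrt{2\pi}\,v_0v_\odot f_m}=\frac{6.8\times10^5}{f_m}, \tag{4.11}
$$
where we used $v_0=220$ km/s and $v_\odot=232$ km/s. If $N\simeq N_{\rm th}$ across the signal line, a single interferometer gives, from (2.4),
$$
{\rm SNR}=q_s^2\,\frac{\pi G\rho\,Q\,\omega\,W_1I}{k_B\Theta}\sqrt{T\tau}
\;>\;3.8\times10^5\,q_s^2\,\frac{\rho}{0.4\,{\rm GeV/cm^3}}\,\frac{Q}{3\times10^7}\Big(\frac T{10^7\,{\rm s}}\Big)^{1/2}. \tag{4.12}
$$

To check the condition on $N$ we need $\Delta$. Here we have only an estimate. The comparison mode (4.4) gives $|b|\simeq0.07\ {\rm kg}^{-1/2}$, and we assume $\sqrt{P_0}=3\times10^{-19}\ {\rm m\,Hz}^{-1/2}$ at 10.4 kHz. Then $\Delta\simeq1.7$ Hz.

The signal is much narrower. For speeds below $v_{\max}=780$ km/s it occupies a band of width $f_mv_{\max}^2/2=0.035$ Hz. Let this band be centred on the line of an end mirror, with the other three lines at least 1 Hz away. Equation (3.9) gives $N\lesssim1.12\,N_{\rm th}$. This would change by only about one per cent if $\Delta$ were ten times smaller, so the estimate of $b$ is not critical. With the reference values in (4.12), ${\rm SNR}=2$ is reached by
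$$
|q_s|=q_{\min}\simeq2.4\times10^{-3},\qquad m\simeq4.3\times10^{-11}\ {\rm eV}. \tag{4.13}
$$
At this level the signal is below one per cent of the noise spectrum, consistently with Section II.

The result depends little on the halo model. A flat filter over the whole signal band replaces $\tau$ by $2/f_mv_{\max}^2$ in the expected SNR, whatever the velocity distribution below $v_{\max}$. This raises $q_{\min}$ by only 23%.

If both sites have a line at the signal frequency, the cross-correlation is available as well. For $D=3000$ km and $p/E=10^{-3}$ we have $2\pi pD=0.65$, and the isotropic overlap is $\Gamma=0.93$.

The smallest detectable coupling is proportional to $\sqrt N$. The table compares the known channels at 10.4 kHz, for the same $P_0$ and Galactic velocities. For the two channels due to centre-of-mass motion we have set $q=q_s$.

| Channel | Response length | $\sqrt N$ (Hz$^{-1/2}$) |
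|---|---|---|
| Gradient across the arms [1] | about 4 mm | $8\times10^{-17}$ |
| Beam splitter [5], ignoring its dilution by the arm cavities | 0.12 m | $2.5\times10^{-18}$ |
| Light travel time [4] | 1.6 m | $2\times10^{-19}$ |
| Mirror breathing mode | resonant | $3.3\times10^{-21}$ |

The gain is about $2\times10^4$ over the channel of [1], and about 60 over the best of the others.

At this mass the scalar force has a range of 4.6 km. To order-of-magnitude accuracy, torsion-balance tests [19] require $|d_{m_e}|\lesssim10^{-1}$ or $|d_e|\lesssim10^{-2}$, taking one coupling at a time. For a universal coupling, tests of the inverse-square law [20] require $q^2\lesssim10^{-4}\text{–}10^{-3}$. To our knowledge, the direct searches covering 10.4 kHz [12,13] do not improve on these bounds for the Galactic halo. Equation (4.13) lies below all three, by a factor of about forty for $d_{m_e}$.

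The gain is confined to a narrow range of masses. Let $\nu$ be the detuning from the group of four lines, and assume that it is large compared with both $\Delta$ and their spread. Expanding (3.8) gives
$$
\sqrt{\frac N{N_{\rm th}}}\simeq\frac{\nu^2}{\Delta\,|\delta|},\qquad \delta=\sum_j\eta_jf_j .
$$
A coupling $q_*$ is therefore accessible out to
$$
|\nu|\simeq\big(\Delta\,|\delta|\,q_*/q_{\min}\big)^{1/2}. \tag{4.14}
$$
As an illustration take $|\delta|=4$ Hz, the splitting reported between two mirrors for another mode [14]. For $q_*=0.1$ the estimated window is some 30 Hz wide at each site. This is 0.3% of the mass, or about two thousand signal linewidths.

## V. Conclusions

We have shown that the differential mode of LIGO has a resonant response to scalar waves which does not vanish at zero momentum. It arises from the breathing modes of the mirrors, and it removes two requirements of Ref. [1]: that the spectrum extend to momenta of order the mass, and that the mass lie in the audio band. Because the resonances are narrow, the gain applies to cold backgrounds rather than to the broad spectra studied there.

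For the ideal cylinder, the bounds (4.2) are proved. By the sum rule (3.3), no mode of any other body with the same $I$, frequency, quality factor and temperature can lower the thermal limit on $q_s$ by more than a factor $1/\sqrt{0.30}\simeq1.8$. This includes the resonant sphere. The bounds are also scale invariant: at equal $Q$, a 100 kg mirror of the same shape would resonate near 7.7 kHz and halve $q_{\min}$.

The sensitivity (4.13) is a forecast, and we have analysed no data. It assumes the predicted quality factor, lines that are resolved and tracked as they drift, and no technical excitation of the mode above its thermal level. The width (4.14) is an estimate. A search would need a faster record of the output than the standard strain data, which are sampled at 16384 Hz [8]. It would not need an optical calibration at 10.4 kHz to reach (4.13), since the signal is measured against the thermal line of the same mode.

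Under these conditions, and with the mirrors already installed, LIGO can test scalar dark matter near $4.3\times10^{-11}$ eV at couplings that present experiments allow.

## References

[1] M. Gasperini and C. Ungarelli, Phys. Rev. D **64**, 064009 (2001), gr-qc/0103035.

[2] E. Coccia, M. Gasperini and C. Ungarelli, Phys. Rev. D **65**, 067101 (2002).

[3] N. Bonasia and M. Gasperini, gr-qc/0504079.

[4] S. Morisaki and T. Suyama, Phys. Rev. D **100**, 123512 (2019), arXiv:1811.05003.

[5] H. Grote and Y. V. Stadnik, Phys. Rev. Research **1**, 033187 (2019), arXiv:1906.06193.

[6] S. M. Vermeulen et al., Nature **600**, 424 (2021).

[7] A. S. Göttel et al., Phys. Rev. Lett. **133**, 101001 (2024), arXiv:2401.18076.

[8] M. Qiao et al., arXiv:2611.39827.

[9] A. Arvanitaki, S. Dimopoulos and K. Van Tilburg, Phys. Rev. Lett. **116**, 031102 (2016), arXiv:1508.01798.

[10] J. Manley et al., Phys. Rev. Lett. **124**, 151301 (2020), arXiv:1910.07574.

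[11] A. Branca et al., Phys. Rev. Lett. **118**, 021302 (2017).

[12] E. Savalle et al., Phys. Rev. Lett. **126**, 051301 (2021), arXiv:2006.07055.

[13] T. Deshpande et al., arXiv:2412.20623.

[14] S. Biscans et al., Phys. Rev. D **100**, 122003 (2019), arXiv:1909.07805.

[15] T. Damour and J. F. Donoghue, Phys. Rev. D **82**, 084033 (2010).

[16] B. Allen and J. D. Romano, Phys. Rev. D **59**, 102001 (1999).

[17] A. Weinstein and W. Stenger, *Methods of Intermediate Problems for Eigenvalues* (Academic Press, New York, 1972).

[18] J. W. Foster, N. L. Rodd and B. R. Safdi, Phys. Rev. D **97**, 123006 (2018).

[19] T. A. Wagner, S. Schlamminger, J. H. Gundlach and E. G. Adelberger, Class. Quantum Grav. **29**, 184002 (2012).

[20] E. G. Adelberger, B. R. Heckel and A. E. Nelson, Annu. Rev. Nucl. Part. Sci. **53**, 77 (2003).
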